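\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf A uniformly stable reduction scheme for one-loop tensor integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}

We give a reduction of one-loop 3-point and 4-point tensor integrals whose error is bounded without reference to Gram or modified Cayley determinants. The Passarino--Veltman relations are normalized, truncated at some rank $M$, and solved in the least-squares sense. The result converges geometrically in $M$, at a rate that is chosen by the user and does not depend on the kinematics. For all coefficients that multiply a metric tensor, input errors are amplified at most by a power of $M$, uniformly over all momenta and real or complex masses. The same holds for all 3-point coefficients if mass derivatives of 2-point functions are admitted as input. Otherwise a single kinematical denominator occurs per cancelled propagator, whatever the tensor rank. It can be kept non-zero unless the leading Landau equations have a physical solution and the modified Cayley matrix has at least two zero modes. We show that at precisely these points the Passarino--Veltman relations do not determine the tensor coefficients. The results cover ultraviolet and infrared divergent integrals to any order in $(D-4)$, and they extend to more legs if higher-dimensional scalar integrals are supplied.

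\section{Introduction}

One-loop amplitudes enter almost every precise prediction for collider processes. Beyond next-to-leading order they have to be integrated deep into soft and collinear regions, where several kinematical quantities degenerate at the same time. One would therefore like to know in advance that the loop integrals can be evaluated at every point that a phase-space generator may produce. This paper deals with that question for the reduction of tensor integrals.

The scalar integrals were calculated by 't~Hooft and Veltman \cite{HV}, and Passarino and Veltman (PV) expressed the tensor integrals through them \cite{PV}. Their recursion divides by a Gram determinant once for each unit of tensor rank. Exactly vanishing determinants were treated in Refs.~\cite{DS,BGH}, in the latter with a pseudo-inverse of the Gram matrix. Small ones were addressed by forming finite combinations of scalar integrals \cite{CGM}, by iteration \cite{GGZ}, and by numerical integration \cite{FPPU,Golem}.

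Denner and Dittmaier \cite{DD} worked out six schemes for 3-point and 4-point functions with arbitrary masses. Three of them are expansions: for a small Gram determinant, for small Gram and modified Cayley determinants, and for small momenta. Each expansion needs certain quantities to be small and others not to be small, and Section~5.5 of Ref.~\cite{DD} points out that configurations remain in which no scheme works well. The library {\sc Collier} \cite{Collier} contains these expansions and further variants to arbitrary order. It selects among them by error estimates and returns the best candidate if none meets the target. The small-Gram expansion was developed further in Refs.~\cite{FR,FHLS}. {\sc OpenLoops} combines a choice among reduction identities with any-order expansions of particular 3-point functions and with quadruple precision \cite{OL}. As described in Ref.~\cite{Pepper}, current reduction libraries still rely on branching between kinematical regions and on stability tests. We know of no reduction with an error bound that is uniform across the degenerate configurations.

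Other methods evaluate one-loop integrals directly, through differential equations in an auxiliary mass \cite{DCT}, or through quadrature rules whose stretched-exponential convergence has been proved for Euclidean kinematics \cite{DDKS}. They can provide the scalar integrals that a reduction takes as input.

In this paper we replace the collection of expansions by one procedure and prove such a uniform bound, Eq.~\eqref{total} below. No kinematical quantity is assumed to be small, so that there are no gaps between regions of validity. For the 4-point coefficients $D_{00i_1\ldots}$ the procedure amounts to dividing a generating function by a quadratic polynomial. The Gram determinant is just the constant term of this polynomial, and the usual recursion is unstable because it always divides by that term. If the division is done by least squares, its condition number is at most $25(M+3)^2/4$ at every kinematical point, where $M$ is the truncation order.

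The algebraic relations that we start from are known. Generating functions with rescaled Feynman parameters go back to Bern, Dixon, and Kosower \cite{BDK}. Three-term recursions in the rank of the type used here were given in Refs.~\cite{CF,Li}, and the use of a substitute for the inverse of a singular Cayley matrix appears in Refs.~\cite{FGL,Li}. Solving an unstable recursion as a boundary-value problem is an idea familiar from Olver's algorithm \cite{Olver}, and one of our estimates rests on an inequality of Donaldson and Rahman \cite{DR}. What we add is the least-squares formulation, the uniform bounds, and the exact description of the points at which the PV relations cease to be sufficient. The results are analytical. We have not implemented the scheme and make no claim about its speed.

Section~\ref{se:conv} fixes the notation. In Section~\ref{se:34} we derive the scheme for 3-point and 4-point functions and bound its error. Integrals with more legs are discussed in Section~\ref{se:5}, and Section~\ref{se:sum} contains a summary. Two auxiliary estimates are proved in the appendices.

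\section{Conventions and notation}
\label{se:conv}

We adopt the conventions of Ref.~\cite{DD}. In $D=4-2\eps$ dimensions,
\begin{equation}
T^{N,\mu_1\ldots\mu_P}=\frac{(2\pi\mu)^{4-D}}{\ri\pi^2}\int\rd^Dq\,
\frac{q^{\mu_1}\cdots q^{\mu_P}}{\prod_{a=0}^{N-1}[(q+p_a)^2-m_a^2+\ri0]},
\qquad p_0=0,
\end{equation}
with real momenta and $\mathrm{Im}\,m_a^2\le0$. For $N=2,3,4,5$ the integrals are called $B,C,D,E$. The coefficient $T^N_{0\ldots0i_1\ldots i_d}$ with $k$ index pairs ``00'' multiplies the symmetrized product of $k$ metric tensors and the momenta $p_{i_1},\ldots,p_{i_d}$. We call $k$ its \emph{level}; its rank is $P=2k+d$. Indices $a,b$ run from $0$ to $N-1$, and indices $i,j$ from $1$ to $N-1$.

The Gram matrix and the modified Cayley matrix are
\begin{equation}
Z_{ij}=2p_ip_j,\qquad Y_{ab}=m_a^2+m_b^2-(p_a-p_b)^2 .
\end{equation}
The singular values of $Y$ are $\sigma_1\ge\dots\ge\sigma_N\ge0$. We choose the unit of mass such that all $|Y_{ab}|\le1$, which then also holds for all subdiagrams.

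Let $e=(1,\ldots,1)^\rT$, and let $S$ be the simplex $x_a\ge0$, $e\cdot x=1$, with measure $\rd x=\delta(1-e\cdot x)\,\rd^Nx$. Dot products never include complex conjugation. For a polynomial $g(x)$ we define
\begin{equation}
\av{g}_k=\int_S\rd x\,g\,\chi_k(Q),\qquad
\chi_k(Q)=\frac{(-1)^{N+k}}{2^k}(4\pi\mu^2)^\eps\,\Gamma(-\nu_k)\,(Q-\ri0)^{\nu_k},
\label{def}
\end{equation}
where $Q=\frac12x^\rT Yx$ and $\nu_k=D/2+k-N$. As usual, the integral is continued analytically from large $\mathrm{Re}\,D$. Feynman parametrization gives \cite{Dav}
\begin{equation}
T^N_{\underbrace{\scriptstyle0\ldots0}_{2k}i_1\ldots i_d}=(-1)^d\av{x_{i_1}\cdots x_{i_d}}_k .
\label{coef}
\end{equation}
Where the covariants are linearly dependent, we take \eqref{coef} as the definition of the coefficients. The integral with propagator $a$ omitted, and $x_a=0$ in $g$, is written $\av{g}^{(a)}_k$. The definition \eqref{def} also makes sense for $k=-1$: $\av{g}_{-1}$ is twice the derivative of $\av{g}_0$ with respect to a common shift of all $m_a^2$.

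We fix a number $0<r<1$, which will be the rate of convergence, and collect the coefficients in homogeneous polynomials of $N$ auxiliary variables $t_a$,
\begin{equation}
u_{k,d}(t)=\av{(r\,t\cdot x)^d}_k,\qquad u^{(a)}_{k,d}(t)=\av{(r\,t\cdot x)^d}^{(a)}_k .
\end{equation}
These are set to zero for $d<0$. For a vector, or for the list of coefficients of a polynomial, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_1$ the sum of the moduli, and $\|\cdot\|_\infty$ the largest modulus. By Parseval's identity, $\|F\|^2$ is the mean of $|F(t)|^2$ over the torus $|t_a|=1$, and we use this to define $\|F\|$ for any function on the torus. An error $\delta u_{k,d}$ changes each of the coefficients \eqref{coef} by at most $r^{-d}\|\delta u_{k,d}\|$.

Estimates for integrals always refer to a fixed coefficient of their Laurent series in $\eps$. In Appendix~\ref{app:growth} we show that for every kinematical point there are constants $A$ and $m$ with
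\begin{equation}
\|u_{k,d}\|\le A\,(d+1)^m\,r^d\qquad\mbox{for all }d.
\label{growth}
\end{equation}

We repeatedly use the following property of least-squares problems. Let $\mathcal M$ be a linear map with $\|X\|\le\Lambda\|\mathcal MX\|$ for all $X$, and let $\hat X$ minimize $\|\mathcal M\hat X-b\|$. Then $\mathcal M(\hat X-X)$ is the orthogonal projection of $b-\mathcal MX$ onto the range of $\mathcal M$, so that
\begin{equation}
\|\hat X-X\|\le\Lambda\,\|b-\mathcal MX\|\qquad\mbox{for every }X.
\label{LS}
\end{equation}

\section{Reduction of 3-point and 4-point functions}
\label{se:34}

We keep $N$ general in the derivations, because they are used again in Section~\ref{se:5}. For given $N$ and $k$ we abbreviate
\begin{equation}
\beta=4-N+2k .
\end{equation}

\subsection{Passarino--Veltman relations in symmetric form}

The weights in \eqref{def} satisfy $\chi_k'=\chi_{k-1}/2$ and $Q\chi_{k-1}=2\nu_k\chi_k$, and $2\chi_k$ is the weight of an $(N-1)$-point function of level $k-1$. Let $g$ be homogeneous of degree $d$, and consider the vector field $V_b=\delta_{ab}-x_b$ on $S$. It has divergence $1-N$, enters $S$ through the face $x_a=0$ with $V_a=1$, and is tangent to all other faces. For large $\mathrm{Re}\,D$, Gauss' theorem applied to $2\chi_kgV$ gives
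\begin{equation}
-\av{g}^{(a)}_{k-1}=2\av{\partial_ag-(d+N-1)g}_k+\av{[(Yx)_a-2Q]\,g}_{k-1},
\end{equation}
with $\partial_a=\partial/\partial x_a$. Since $N+2\nu_k=\beta-2\eps$, this is
\begin{equation}
\av{(Yx)_a\,g}_{k-1}=2\av{(\beta-2\eps+d-1)\,g-\partial_ag}_k-\av{g}^{(a)}_{k-1},
\label{PV}
\end{equation}
which holds for all $D$ by analytic continuation. For $k\ge1$ these are the PV relations. The equation with $a=0$ and its differences from the other equations are the rows of the system in Section~5.2 of Ref.~\cite{DD}.

If $g$ does not contain $x_0$, the equation with $a=0$ reads
\begin{equation}
\av{g}_k=\frac{\av{(Yx)_0\,g}_{k-1}+\av{g}^{(0)}_{k-1}}{2(\beta-2\eps+d-1)} .
\label{up}
\end{equation}
For $N\le4$ it yields all levels $k\ge2$ from level~1 without any kinematical denominator. The task is therefore to find the levels 0 and~1.

\subsection{A recursion with normalized coefficients}
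\label{se:rec}

To eliminate the left-hand side of \eqref{PV} we need a matrix $W$ and a number $w$ with
\begin{equation}
W=W^\rT\ne0,\qquad WY=w\,\mathbf 1 ,
\label{W}
\end{equation}
where $w=0$ is allowed. Such a pair always exists. Every complex symmetric matrix has a Takagi factorization $Y=R\,\mathrm{diag}(\sigma_n)R^\rT$ with unitary $R$ \cite{HJ}, and we can take
\begin{equation}
W=\bar R\,\mathrm{diag}(\sigma_N/\sigma_n)\,R^\dagger,\qquad w=\sigma_N,
\end{equation}
with $0/0$ read as $1$. This matrix is proportional to the adjugate of $Y$ whenever the latter is non-zero, but it remains non-zero for any rank of $Y$.

We introduce the quadratic polynomial
\begin{equation}
G(t)=(e-rt)^\rT W(e-rt)=G_0+G_1(t)+G_2(t),
\end{equation}
where $G_n$ is homogeneous of degree $n$. It is the quadratic form in $(1,t)$ that belongs to the $(N+1)\times(N+1)$ matrix
\begin{equation}
H=\begin{pmatrix}e^\rT We&-r(We)^\rT\\-rWe&r^2W\end{pmatrix}.
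\end{equation}
Since $W\ne0$, we can rescale $W$ and $w$ by a common factor such that
\begin{equation}
\max_{A,B}|H_{AB}|=1 .
\label{norm}
\end{equation}
For $|t_a|\le1$ we then have
\begin{equation}
|G_0|+|G_1|+|G_2|\le(N+1)^2,\quad |(We)_a|\le\frac1r,\quad
|r(Wt)_a|\le\frac Nr,\quad |w|\le\frac Nr,
\label{sizes}
\end{equation}
where the last bound follows from $we=YWe$.

Now we contract \eqref{PV} with $(We)_a$ for $g=(r\,t\cdot x)^d$, and with $r(Wt)_a$ for $g=(r\,t\cdot x)^{d-1}$. The left-hand sides coincide:
\begin{align}
w\,u_{k-1,d}&=2(\beta-2\eps+d-1)G_0u_{k,d}+d\,G_1u_{k,d-1}-\sum_a(We)_au^{(a)}_{k-1,d},\\
w\,u_{k-1,d}&=-(\beta-2\eps+d-2)G_1u_{k,d-1}-2(d-1)G_2u_{k,d-2}-\sum_ar(Wt)_au^{(a)}_{k-1,d-1}.
\end{align}
Taking the difference for $d\ge1$, and the first equation alone for $d=0$, we find
\begin{equation}
(\beta+d-1)G_0u_{k,d}+(\tfrac\beta2+d-1)G_1u_{k,d-1}+(d-1)G_2u_{k,d-2}=s_d
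\label{rec}
\end{equation}
with
\begin{align}
s_d={}&\frac12\sum_a\Bigl[(We)_au^{(a)}_{k-1,d}-r(Wt)_au^{(a)}_{k-1,d-1}\Bigr]
+\frac w2\,\delta_{d0}\av{1}_{k-1}\nonumber\\
&+\eps\,(2G_0u_{k,d}+G_1u_{k,d-1}).
\label{source}
\end{align}
The first line contains only $(N-1)$-point coefficients and a scalar integral. The second line is known from the preceding order in $\eps$ (see Section~\ref{se:eps}). Equation~\eqref{rec} is the counterpart, at fixed level, of the recursion in Section~3.1 of Ref.~\cite{Li}.

We need three cases: $\beta=2$ for $D_{00i_1\ldots}$, $\beta=3$ for $C_{00i_1\ldots}$, and $\beta=1$ for $C_{i_1\ldots}$. In the last case the source contains 2-point functions of level $-1$. We set
\begin{equation}
\phi_d=\binom{\beta+d-1}{d}u_{k,d},\qquad
\psi_d=\binom{\beta+d-1}{d}\frac{s_d}{\beta+d-1},
\end{equation}
except that for $\beta=1$ we take $\psi_0=G_0\av{1}_k$ from the scalar integral. For any sum $\Phi=\sum_d\phi_d$ of homogeneous polynomials we define $\cA\Phi$ through its homogeneous parts, $(\cA\Phi)_0=G_0\phi_0$ and
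\begin{equation}
(\cA\Phi)_d=G_0\phi_d+\Bigl(1+\frac{\beta-2}{2d}\Bigr)G_1\phi_{d-1}
+\Bigl(1+\frac{\beta-2}{d}\Bigr)G_2\phi_{d-2},\qquad d\ge1 .
\label{A}
\end{equation}
Then \eqref{rec} becomes $(\cA\Phi)_d=\psi_d$. In terms of the degree operator $\theta=\sum_at_a\,\partial/\partial t_a$,
\begin{equation}
\theta\cA\Phi=G\,\theta\Phi+\frac\beta2(\theta G)\,\Phi .
\label{ODE}
\end{equation}
For $\beta=2$ the operator $\cA$ is multiplication by $G$. At $t_0=0$ the equations for the 4-point function explicitly read
\begin{equation}
G(t)\Bigl[D_{00}-2r\sum_it_iD_{00i}+3r^2\sum_{i,j}t_it_jD_{00ij}-\dots\Bigr]=s_0+s_1(t)+s_2(t)+\dots
\end{equation}

If the adjugate of $Y$ is non-zero, $G_0$ is proportional to $\det Z$. Solving the equations in the order of increasing $d$ thus produces the familiar inverse Gram determinants. The polynomial $G$ as a whole, however, is never small, because of \eqref{norm}.

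\subsection{Least-squares solution for arbitrary kinematics}
\label{se:A}

We choose a truncation order $M\ge1$. Let $\hat\Psi$ be the available approximation to $\sum_{d\le M}\psi_d$, with error $\delta\Psi$. We define
\begin{equation}
\hat\Phi=\mbox{the polynomial of degree $\le M$ that minimizes }\|\cA\hat\Phi-\hat\Psi\| .
\label{stepA}
\end{equation}
This is a sparse overdetermined system, since $\cA\hat\Phi$ has degree up to $M+2$. The rows of degrees $M+1$ and $M+2$, whose right-hand sides are zero, are essential. Without them we would be back at the unstable recursion.

To estimate the error we need a lower bound for $\cA$. Let $\Phi$ be an arbitrary polynomial of degree at most $M$, and let $\Psi=\cA\Phi$. In Appendix~\ref{app:poly} we show that \eqref{norm} implies
\begin{equation}
\|\Phi\|\le\omega\,\|G\Phi\|,\qquad
\omega=\Bigl[\sin\frac{\pi}{M+2}\,\sin\frac{\pi}{M+3}\Bigr]^{-1}\le\frac{(M+3)^2}{4}.
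\label{div}
\end{equation}
This settles the case $\beta=2$.

For the other two cases we integrate \eqref{ODE} along rays. For a polynomial $F$ of degree at most $M+2$ and a point $t$ on the torus, put
\begin{equation}
F^\sharp(t)=|F(0)|+\int_0^1\frac{\rd s}{s}\,|(\theta F)(st)| .
\end{equation}
Then $|F(st)|\le F^\sharp(t)$ for $0\le s\le1$. In $(\theta F)(st)/s$ the part of $F$ of degree $d$ is multiplied by
\[
d\,s^{d-1}\le1+s+\dots+s^{d-1}\le\min\{M+2,(1-s)^{-1}\}.
\]
Parts of different degree are orthogonal on the torus, so Minkowski's inequality gives
\begin{equation}
\|F^\sharp\|\le L\|F\|,\qquad L=2+\ln(M+2).
\label{sharp}
\end{equation}
On any interval of $s$ on which $G(st)\ne0$, and with a continuous branch of the power, \eqref{ODE} is equivalent to
\begin{equation}
\frac{\rd}{\rd s}\Bigl[G(st)^{\beta/2}\Phi(st)\Bigr]=G(st)^{\beta/2-1}\,\frac{(\theta\Psi)(st)}{s}.
\label{ray}
\end{equation}
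We also recall that $G(0)\Phi(0)=\Psi(0)$ and $|G|^{1/2}\le N+1$.

For $\beta=3$ we integrate \eqref{ray} up to $s=1$. We start at the last zero of $G(st)$ in $[0,1]$, or at $s=0$ if there is none. In both cases
\[
|G(t)|^{3/2}|\Phi(t)|\le(N+1)\Psi^\sharp(t).
\]
Combining \eqref{div}, H\"older's inequality, and \eqref{sharp}, we obtain
\begin{equation}
\|\Phi\|\le\omega\|G\Phi\|\le\omega\,\bigl\||G|^{3/2}\Phi\bigr\|^{2/3}\|\Phi\|^{1/3}
\le\omega\bigl[(N+1)L\|\Psi\|\bigr]^{2/3}\|\Phi\|^{1/3}.
\end{equation}

For $\beta=1$ the right-hand side of \eqref{ray} is singular at the zeros of $G$, and we introduce a cut-off $\delta>0$. If $|G(t)|>\delta$, we start the integration at the last $s$ with $|G(st)|=\delta$, or at $s=0$ if there is none. This yields
\[
|G(t)|^{1/2}|\Phi(t)|\le\delta^{1/2}\Phi^\sharp(t)+\delta^{-1/2}\Psi^\sharp(t),
\]
which is trivially true for $|G(t)|\le\delta$ as well. Therefore
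\begin{equation}
\|\Phi\|\le\omega\|G\Phi\|\le\omega(N+1)L\bigl[\delta^{1/2}\|\Phi\|+\delta^{-1/2}\|\Psi\|\bigr].
\end{equation}
With $\delta^{-1/2}=2\omega(N+1)L$ the first term equals $\|\Phi\|/2$ and can be moved to the left.

We have thus shown that for every $Y$ and every polynomial $\Phi$ of degree at most $M$
\begin{equation}
\|\Phi\|\le\Lambda_\beta\|\cA\Phi\|,\qquad
\Lambda_\beta=\begin{cases}
4(N+1)^2L^2\omega^2,&\beta=1,\\
\omega,&\beta=2,\\
(N+1)L\,\omega^{3/2},&\beta=3.
\end{cases}
\label{stabA}
\end{equation}
In particular, \eqref{stepA} always has a unique solution. For the 4-point function $\|\cA\|\le25$ by \eqref{sizes}, so that the condition number is at most $25\,\omega$. For $M=20$, for instance, $\omega<52$.

Finally, let $\Phi=\sum_{d\le M}\phi_d$ be built from the exact integrals. It satisfies the rows of degree $d\le M$ up to $\delta\Psi$, and the two remaining degrees involve only $\phi_{M-1}$ and $\phi_M$. The factors in parentheses in \eqref{A} lie between 0 and 2. Hence \eqref{LS} gives
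\begin{equation}
\|\hat\Phi-\Phi\|\le\Lambda_\beta\Bigl[\|\delta\Psi\|+2(N+1)^2\bigl(\|\phi_{M-1}\|+\|\phi_M\|\bigr)\Bigr].
\label{errA}
\end{equation}
By \eqref{growth}, the truncation term decreases like $r^M$ times a power of $M$. By \eqref{sizes}, the inputs enter $\Psi$ with weights that are bounded independently of the kinematics. No condition on the momenta or masses has been used.

\subsection{Descending to coefficients without metric tensor}
\label{se:B}

We now determine level $k$ from level $k+1$. For $N=3,4$ only $k=0$ is needed. Let $U_d$ be the symmetric tensor with components $r^d\av{x_{a_1}\cdots x_{a_d}}_k$, which we identify with the polynomial $u_{k,d}$. The sum of the moduli of its $N^d$ components equals $\|u_{k,d}\|_1$. We write $YU_d$ for the action of $Y$ on the first index, and $v\cdot U_d$ for the contraction of this index with a vector $v$, so that $\|v\cdot U_d\|_1\le\|v\|_\infty\|U_d\|_1$.

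Equation~\eqref{PV} states that $YU_d=y_d$, where $y_d$ is the list of the $N$ known polynomials
\begin{equation}
y_{d,a}=r\Bigl[2(\beta-2\eps+d)\,u_{k+1,d-1}-2(d-1)\,r\,t_a\,u_{k+1,d-2}-u^{(a)}_{k,d-1}\Bigr].
\label{y}
\end{equation}
We add the constraint $e\cdot x=1$, the value of the scalar integral, and a truncation condition. This gives the system
\begin{equation}
\frac1\kappa\,YU_d=\frac{y_d}{\kappa},\qquad
\frac1r\,e\cdot U_d-U_{d-1}=0,\qquad U_0=\av{1}_k,\qquad U_M=0,
\label{stepB}
\end{equation}
with $d=1,\ldots,M$. We read it as a set of equations for polynomial coefficients and solve it by least squares. The weight $\kappa$ is any number with
\begin{equation}
0<\kappa\le\kappa_r\equiv\max\{\sigma_{N-1},\lambda_r\},\qquad
\lambda_r=\max\Bigl\{\frac{1}{\|v\|_\infty}:\ v\in\mathbb C^N,\ \|e-Yv\|_\infty\le r\Bigr\},
\label{kappa}
\end{equation}
where $\lambda_r=0$ if no such $v$ exists. Any admissible $v$ provides a lower bound for $\lambda_r$. Note that $\sigma_{N-1}$ is the \emph{second smallest} singular value, so that it does not vanish at a generic zero of $\det Y$.

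To bound the system from below, we insert arbitrary symmetric tensors $U_0,\ldots,U_M$. We denote the left-hand sides of the first two equations in \eqref{stepB} by $\alpha_d$ and $\gamma_d$, and set
\begin{equation}
\rho=|U_0|+\|U_M\|_1+\sum_{d=1}^M\bigl(\|\alpha_d\|_1+\|\gamma_d\|_1\bigr).
\end{equation}
The two cases that follow occur only in the proof and not in the algorithm.

Suppose first that $\kappa\le\lambda_r$, and take $v$ with $\|v\|_\infty\le1/\kappa$ and $\|e-Yv\|_\infty\le r$. From $e\cdot U_d=(e-Yv)\cdot U_d+\kappa\,v\cdot\alpha_d$ we get
\begin{equation}
\|U_{d-1}\|_1\le\|U_d\|_1+\|\alpha_d\|_1/r+\|\gamma_d\|_1 .
\end{equation}
Going down from $d=M$ gives $\|U_d\|_1\le\rho/r$ for all $d$.

Suppose next that $\kappa\le\sigma_{N-1}$. Let $z$ be a right singular vector of $Y$ for $\sigma_N$, normalized to $\|z\|_1=1$. Choose $\zeta$ with $\|\zeta\|_\infty=1$ and $\zeta\cdot z=1$. The projector $\Pi=z\zeta^\rT$ does not increase $\|\cdot\|_1$. If $v_\perp$ is the part of a vector $v$ orthogonal to $z$, then $(1-\Pi)v=(1-\Pi)v_\perp$ and $\|v_\perp\|\le\|Yv\|/\sigma_{N-1}$. It follows that $\|(1-\Pi)v\|_1\le2\sqrt N\,\|Yv\|_1/\kappa$, and hence
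\begin{equation}
\|(1-\Pi)U_d\|_1\le2\sqrt N\,\|\alpha_d\|_1 .
\label{perp}
\end{equation}
By symmetry, the same bound holds if $1-\Pi$ acts on any other index. Applying $\Pi$ to all indices turns $U_d$ into $c_d\,z^{\otimes d}$, where $c_d$ is the complete contraction of $U_d$ with $\zeta$. Doing this one index at a time, we find
\begin{equation}
\|U_d\|_1\le|c_d|+2\sqrt N\,d\,\|\alpha_d\|_1 .
\label{tele}
\end{equation}
The complete contraction of $\gamma_d$ with $\zeta$, together with \eqref{perp}, gives
\begin{equation}
\Bigl|\frac{e\cdot z}{r}\,c_d-c_{d-1}\Bigr|\le\|\gamma_d\|_1+\frac{2\sqrt N}{r}\|\alpha_d\|_1 .
\end{equation}
If $|e\cdot z|\ge r$, we iterate this upwards from $c_0=U_0$. Otherwise we iterate downwards from $|c_M|\le\|U_M\|_1$. In neither case is anything amplified, so that $|c_d|\le2\sqrt N\rho/r$ for all $d$. We insert this into \eqref{tele}.

In both cases the sum over $d$ satisfies $\sum_d\|U_d\|_1\le4\sqrt N(M+1)\rho/r$. The system \eqref{stepB} has at most $(N+1)\binom{M+N}{N}$ rows, which bounds $\rho$ by the Euclidean norm of its left-hand side through the Cauchy--Schwarz inequality. The exact integrals violate only the last equation in \eqref{stepB}. For inputs with errors $\delta y$ and $\delta\av{1}_k$, \eqref{LS} therefore yields
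\begin{equation}
\Bigl\|\sum_{d\le M}(\hat u_{k,d}-u_{k,d})\Bigr\|\le
\frac{4(M+1)}{r}\sqrt{N(N+1)\binom{M+N}{N}}\,
\Bigl[\frac{\|\delta y\|}{\kappa}+|\delta\av{1}_k|+\|u_{k,M}\|\Bigr].
\label{errB}
\end{equation}
The denominator $\kappa$ appears once, for all ranks simultaneously.

\subsection{Exceptional configurations}
\label{se:exc}

The step of Section~\ref{se:B} requires $\kappa_r>0$. This holds for every $r$ if $\mathrm{rank}\,Y\ge N-1$, whether or not $\det Z$ and $\det Y$ vanish. An example is the collinear-singular 3-point function with $m_0=m_1=0$ and $p_1^2=0$, for which $Y$ has rank~2 unless $Y_{02}=Y_{12}=0$.

For lower rank we have to examine $\lambda_r$. If $Yx=0$ for some $x\in S$, then $x\cdot(e-Yv)=1$ for all $v$. Thus $\|e-Yv\|_\infty\ge1$, and $\lambda_r=0$ for all $r<1$. If there is no such $x$, let $h\ne0$ be the point of the compact convex set $YS$ that is closest to the origin. The columns of $Y$ belong to this set, so that $\mathrm{Re}\,(Y\bar h)_a\ge\|h\|^2$. Moreover, $|(Y\bar h)_a|\le\sigma_1\|h\|$. The vector $v=\bar h/\sigma_1^2$ therefore obeys
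\begin{equation}
|1-(Yv)_a|^2\le1-\|h\|^2/\sigma_1^2 ,
\end{equation}
and $\lambda_r>0$ for $r$ sufficiently close to~1. Consequently, $\kappa_r$ vanishes for all $r<1$ if and only if
\begin{equation}
\mathrm{rank}\,Y\le N-2\qquad\mbox{and}\qquad Yx_*=0\ \mbox{ for some }x_*\in S .
\label{exc}
\end{equation}
The second condition is the set of leading Landau equations with non-negative Feynman parameters. It is much stronger than $\det Y=0$.

At the points \eqref{exc} the failure lies in the PV relations themselves. The kernel of $Y$ is at least two-dimensional and so contains a vector $n\ne0$ with $e\cdot n=0$. Consider the replacement
\begin{equation}
\av{g}_0\ \to\ \av{g}_0+c\,(n\cdot\partial g)(x_*)
\label{amb}
\end{equation}
with an arbitrary constant $c$, keeping all higher levels and all $(N-1)$-point functions fixed. Because $Yx_*=Yn=0$, the added term vanishes on every polynomial of the form $(Yx)_ag$. All relations \eqref{PV} with $k\ge1$ therefore remain valid. The scalar integral is unchanged, and a bound of the form \eqref{growth} still holds. The coefficients $T^N_i$, however, change by $-c\,n_i$, and not all $n_i$ vanish.

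Away from \eqref{exc}, the bounds \eqref{errA} and \eqref{errB} apply to any solution of the PV relations that obeys \eqref{growth}, and the limit $M\to\infty$ shows that this solution is unique. For $N=3,4$ we conclude:
\emph{the PV relations, the scalar integral, the $(N-1)$-point coefficients, and the growth condition \eqref{growth} determine the tensor coefficients if and only if \eqref{exc} does not hold. Whenever they do, the least-squares solution converges to these coefficients for a suitable $r$.}

For 3-point functions even the points \eqref{exc} are accessible. The case $\beta=1$ of Section~\ref{se:A} uses \eqref{PV} with $k=0$, which is not among the PV relations, and is subject to no kinematical condition. It covers, for example, the soft-singular vertex function at zero momentum transfer. Its inputs, the mass derivatives of 2-point functions, become large near 2-point thresholds, where Section~\ref{se:B} is preferable.

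As an illustration we consider a box with two soft legs,
\begin{equation}
p_1=0,\qquad p_2=p_3=p,\qquad m_a=m,\qquad p^2\ne0,4m^2 .
\end{equation}
Here $Z$ has rank~1 and $Y$ has rank~2. Both determinants and all cofactors of both matrices vanish, while $Z$ itself is not small. None of the six conditions of applicability in Table~1 of Ref.~\cite{DD} is met. On the other hand, $Ye=2(4m^2-p^2)e$. Taking $v$ proportional to $e$ shows that $\kappa_r\ge2|4m^2-p^2|$ for every $r$. The same $v$ gives the same bound in the entire neighbourhood $|\delta Y_{ab}|\le r|4m^2-p^2|/2$. The Cayley matrices of the four triangles have rank~2. Our scheme thus applies at this point and, with uniform constants, however the point is approached.

\subsection{UV and IR divergences and terms of order $(D-4)$}
\label{se:eps}

The matrices of the systems \eqref{stepA} and \eqref{stepB} do not depend on $\eps$. We solve the systems separately for each Laurent coefficient, beginning with the highest pole. At that order the second line of \eqref{source} is absent. At every further order it is given by the solution just obtained. The term proportional to $\eps$ in \eqref{y} involves only the level that is already known.

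No step divides by $\eps$. The inputs are thus required only to the order in $\eps$ that is wanted for the result. The origin of the poles plays no role, and infrared singularities may equally be regularized by masses.

\subsection{Summary of the scheme and total error}
\label{se:total}

The inputs are the scalar integrals $C_0$ and $D_0$ and the 2-point coefficients, for which closed forms are given in Section~4 of Ref.~\cite{DD}. To obtain all coefficients up to rank $P$, we choose $r$ and $M\ge P$ and proceed as follows.
\begin{enumerate}
\item For each triangle, solve \eqref{stepA} with $\beta=3$ for level~1.
\item For each triangle, obtain level~0 either (a) from \eqref{stepB} or (b) from \eqref{stepA} with $\beta=1$.
\item For the box, solve \eqref{stepA} with $\beta=2$ for level~1.
\item For the box, solve \eqref{stepB} for level~0.
\item Obtain the levels $k\ge2$ from \eqref{up}.
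\end{enumerate}

Let $\eta$ bound the errors of the scalar integrals and the norms of the errors of the 2-point polynomials $u_{k,d}$. For a 2-point function $t\cdot x=t_0+(t_1-t_0)x_1$, so that $\|\delta u_{k,d}\|$ is at most $(3r)^d$ times the largest error of the coefficients $B_{0\ldots01\ldots1}$. For $r\le1/3$ one can thus take for $\eta$ the largest error of the conventional inputs. We measure the size of the exact integrals by
\begin{equation}
\cT=\max\,r^{-d}\|u_{k,d}\|,
\end{equation}
where the maximum runs over $d\le M$, $k=0,1$, the box and its triangles, and the Laurent orders involved. It does not depend on $r$ and, by \eqref{growth}, grows at most like a power of $M$. Let $\kappa^{(4)}\le1$ be the weight used in step~4, and $\kappa^{(3)}\le1$ the smallest weight used in step~2(a).

By \eqref{errA}, \eqref{errB}, and \eqref{sizes}, each solution of a system multiplies the incoming error by at most a constant times a power of $M$, and adds a truncation error bounded by such a factor times $r^M\cT$. The only other factor is $1/\kappa$ in steps 2(a) and~4. These two steps do not feed on their own output at other orders in $\eps$, so that each of them occurs at most once in any chain of dependencies. Step~5 consists of a fixed number of operations with bounded coefficients. The error of every tensor coefficient of rank at most $P$ therefore satisfies
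\begin{equation}
\boxed{\ |\delta T|\ \le\ c\,M^p\,K\,\bigl(\eta+r^M\cT\bigr)\ }
\label{total}
\end{equation}
with the factor $K$ of Table~\ref{tab}. The constants $c$ and $p$ depend only on $r$, $P$, and the number of Laurent orders. They are the same for all momenta and masses.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
coefficients & variant (a) & variant (b)\\ \hline
$C_{00\ldots}$ & $1$ & $1$\\
$C_{i_1\ldots i_P}$ & $1/\kappa^{(3)}$ & $1$\\
$D_{00\ldots}$ & $1/\kappa^{(3)}$ & $1$\\
$D_{i_1\ldots i_P}$ & $1/(\kappa^{(3)}\kappa^{(4)})$ & $1/\kappa^{(4)}$
\end{tabular}
\caption{The kinematical factor $K$ in \eqref{total}. Variant (a) uses the standard scalar integrals and 2-point coefficients. Variant (b) uses in addition the mass derivatives of the 2-point coefficients.}
\label{tab}
\end{table}

In the conventional reduction, $P$ inverse powers of Gram determinants stand in the place of $K$. In the expansions of Ref.~\cite{DD}, ratios of kinematical determinants stand in the place of $r$, and these ratios need not be small. Here a truncation error $\tau\cT$ is reached with $M=O(\ln(K/\tau))$ for fixed $r$. Since each system has $\binom{M+N}{N}$ unknowns, the number of arithmetic operations is polynomial in $\ln(K/\tau)$.

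The bound \eqref{total} refers to the common scale $\cT$ and does not promise relative accuracy for a coefficient that is much smaller than this scale. It accounts for truncation and for errors of the input integrals. Rounding errors in the linear algebra depend on the implementation and have not been analysed here.

\section{Integrals with five or more legs}
\label{se:5}

Sections 6 and 7 of Ref.~\cite{DD} reduce 5-point and 6-point integrals to 4-point integrals without inverse Gram determinants, and these formulas can be combined with Section~\ref{se:34} as they stand. For $N=5$ they divide by $\det Y$.

Alternatively, our two systems can be used directly, since \eqref{errA} and \eqref{errB} were derived for general $N$. At the level $k=\lfloor N/2\rfloor-1$ we have $\beta=2$ for even $N$ and $\beta=1$ for odd $N$. This level follows from \eqref{stepA} for arbitrary kinematics. The higher levels follow from \eqref{up}, and each lower level follows from \eqref{stepB} at the cost of one factor $1/\kappa$. Apart from the $(N-1)$-point coefficients, the inputs are the scalar integrals $\av{1}_k$ with $0\le2k\le N-3$.

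For $N=5$, all coefficients $E_{00\ldots}$ are thus obtained from 4-point coefficients without any kinematical denominator, and the coefficients $E_{i_1\ldots i_P}$ with a single factor $1/\kappa$. Neither $\det Z$ nor $\det Y$ is divided by. The price is that, besides $E_0$, the coefficient $E_{00}$ has to be supplied, which is proportional to the scalar pentagon in $D+2$ dimensions.

\section{Summary}
\label{se:sum}

We have reduced 3-point and 4-point tensor integrals by means of two sparse least-squares systems, whose form is the same at every kinematical point. The first yields the coefficients that multiply metric tensors. Its stability constants \eqref{stabA} are explicit and independent of all momenta and masses. With mass derivatives of 2-point functions as input, it also yields all other 3-point coefficients. The second system yields the remaining coefficients and contains a single denominator, irrespective of the rank.

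The resulting bound \eqref{total} holds for small or vanishing Gram and Cayley determinants, for complex masses, and for divergent integrals at any order in $(D-4)$. It covers configurations that lie outside the conditions of all six schemes of Ref.~\cite{DD}. For a suitable rate $r$, the only points excluded from the second system are the degenerate Landau configurations \eqref{exc}, where the PV relations themselves leave the coefficients undetermined. The systems are larger than those of the conventional reduction, so that their natural use is at points where that reduction fails. Their running time in such applications remains to be studied.

\appendix
\section*{Appendix}

\section{An inequality for products of polynomials}
\label{app:poly}

We prove \eqref{div}. The starting point is the one-variable inequality of Ref.~\cite{DR}, whose short derivation we include. Let $f(z)=\sum_{j=0}^mf_jz^j$. The $(m+1)\times(m+1)$ matrix with entries $1/2$ next to the diagonal and zeros elsewhere has the largest eigenvalue $\cos\varphi$, where $\varphi=\pi/(m+2)$. Hence $\sum_j|f_jf_{j+1}|\le\cos\varphi\,\|f\|^2$, and for any complex $z_0$
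\begin{equation}
\|(z-z_0)f\|^2\ge\bigl(1+|z_0|^2-2|z_0|\cos\varphi\bigr)\|f\|^2\ge\sin^2\!\varphi\;\|f\|^2 .
\label{DR}
\end{equation}
Now let $q$ have degree at most $n$, and let $f$ have degree at most $M$. Then $q'f$ is the sum of the polynomials $qf/(z-z_j)$ over the zeros $z_j$ of $q$, and each of them has degree at most $M+n-1$. From \eqref{DR} we obtain
\begin{equation}
\|q'f\|\le\frac{n}{\sin[\pi/(M+n+1)]}\,\|qf\| ,
\label{der}
\end{equation}
which is trivially true for constant $q$.

We pass to several variables by estimating derivatives of $G$ in terms of $G$, following the pattern of H\"ormander's inequality for differential operators \cite{Hor}. With one additional variable we make $G$ and $\Phi$ homogeneous of degrees 2 and $M$. This changes neither $\|\Phi\|$ nor $\|G\Phi\|$, and $G$ becomes $\sum_{A,B}H_{AB}t_At_B$. We apply \eqref{der} in one variable, with the others fixed on the torus, then square and average over the others. Doing so for $q=\partial G/\partial t_A$ in the variable $t_B$ with $n=1$, and for $q=G$ in the variable $t_A$ with $n=2$, we find
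\begin{equation}
2|H_{AB}|\,\|\Phi\|=\Bigl\|\frac{\partial^2G}{\partial t_A\partial t_B}\Phi\Bigr\|
\le\frac{1}{\sin[\pi/(M+2)]}\Bigl\|\frac{\partial G}{\partial t_A}\Phi\Bigr\|
\le2\omega\,\|G\Phi\| .
\end{equation}
Choosing $A$ and $B$ with $|H_{AB}|=1$ gives \eqref{div}. The upper bound for $\omega$ follows from $\sin\varphi\ge2\varphi/\pi$ for $0\le\varphi\le\pi/2$.

\section{Growth of the tensor coefficients with the rank}
\label{app:growth}

We prove \eqref{growth}, allowing for thresholds and infrared singularities. On $S$ we have $\mathrm{Im}\,Q=\sum_ax_a\,\mathrm{Im}\,m_a^2\le0$, and we define $Q^\nu$ with $-\pi\le\arg Q\le0$. This function is $j$ times continuously differentiable for $\mathrm{Re}\,\nu>j$. Let $I_\nu[g]=\int_S\rd x\,g\,Q^\nu$. We eliminate $x_0$ and write $|g|_m$ for the largest modulus on $S$ of the derivatives of $g$ up to order $m$.

We claim that for every real $\nu_0$ there are a non-zero polynomial $b_0(\nu)$ and an integer $m$, both independent of $g$, such that $b_0(\nu)I_\nu[g]$ continues holomorphically to $\mathrm{Re}\,\nu>\nu_0$ and
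\begin{equation}
|b_0(\nu)I_\nu[g]|\le A(\nu)\,|g|_m
\label{dist}
\end{equation}
with a locally bounded function $A(\nu)$. This is evident for $\nu_0\ge0$, for $N=1$, and for $Q\equiv0$, where the integral vanishes.

In the other cases we use Bernstein's theorem \cite{Ber}. For every non-zero polynomial $Q$ there are a non-zero polynomial $b(\nu)$ and a differential operator $\mathcal D$, with coefficients polynomial in $x$ and $\nu$, such that $\mathcal DQ^{\nu+1}=b(\nu)Q^\nu$. For large $\mathrm{Re}\,\nu$, integration by parts gives
\begin{equation}
b(\nu)I_\nu[g]=I_{\nu+1}[\mathcal D^\rT g]+\mbox{boundary terms},
\end{equation}
where $\mathcal D^\rT$ is the transposed operator. The boundary terms are finitely many integrals over the faces of $S$. Their integrands are products of polynomials, derivatives of $g$, and powers $Q^{\nu+1-j}$ with integer $j$. By induction on $N$ they satisfy the claim for every $\nu_0$. Each use of this identity therefore lowers $\nu_0$ by one, which proves \eqref{dist}.

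Cauchy's formula on a small circle around $\eps=0$ now bounds each Laurent coefficient of $\av{g}_k$ by a constant times $|g|_m$. For $g=(t\cdot x)^d$ with $t$ on the torus we have $|t\cdot x|\le1$ on $S$, and thus $|g|_m\le(2d+1)^m$. This bounds $r^{-d}u_{k,d}$ pointwise on the torus, and \eqref{growth} follows.

\end{document}
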